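# Rhombus tilings as ground states of discs with $M$-fold rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hard discs with $M$ equally spaced sticky patches, for $M$ even and not a multiple of 6, form networks of rhombus type in low-temperature equilibrium when their patches and interaction range are narrow enough. We find the exact patch width at which these networks cease to be the only ground states, and the exact width at which a triangular lattice takes over. Below the second width all bonded triangles are vortices of one sign, so charge neutrality limits the energy they can gain. For $M\ge8$ and short-ranged interactions there is an intermediate regime whose ground state is neither tiling. For 10-patch discs we locate both of its boundaries exactly.

---

The symmetry of a molecule's interactions is often a good guide to the network it builds on a surface, and patchy discs [1] provide a simple setting in which to study the connection [2,3]. Whitelam, Tamblyn, Garrahan and Beton [4] found in simulations that discs with $M$ patches select 4-fold coordination and assemble into rhombus tilings when $M$ is even and not a multiple of 6. They showed that such tilings are geometrically possible, and compared rhombus and triangle phases of 10-patch discs within mean-field theory. Simulations of softer 8- and 10-patch particles have since revealed other competing structures [5]. These studies compare selected candidates, and do not exclude the many other networks that the discs can make.

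Proofs that exclude all competitors exist for isotropic sticky discs [6], for particles with three-body forces that favor right angles [7], and for discs carrying a single preferred axis [8]. Closest to our problem is the bound $\lfloor 2N-2\sqrt N\rfloor$ on the number of contacts among $N$ discs, conjectured by Swanepoel, approached by Eppstein, and established in a recent preprint by Stewart [9]. That bound assumes zero interaction range and the absence of triangles. Here we treat the model of Ref. [4], which has finite range and finite patch width and in which triangles can form.

Discs have unit diameter and $M\ge4$ patches of half-width $w$. Two discs bind, with energy $-\epsilon k_{\rm B}T$, if their centers lie within $1+\delta$ and the line joining them cuts a patch on each. We take $0<\delta\le1/10$; Ref. [4] uses $\delta=1/10$. Throughout, $M=6k_0+2\sigma$ with $k_0$ an integer and $\sigma=\pm1$. We write $\tau=360^\circ/M$, $W=2w$, and $\gamma=2\delta$ radians.

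The angles of a bonded triangle lie between
$$\alpha_-=2\arcsin\frac1{2+2\delta}\qquad\text{and}\qquad\alpha_+=2\arcsin\frac{1+\delta}2 .$$
We define
$$\beta=|\alpha_\sigma-60^\circ|,\qquad w_\triangle=\max\left(0,\ \frac\tau3-\frac\beta2\right).\tag{1}$$
Let $N_b$ be the number of bonds among $N$ discs. The ground-state coordination is $z=\lim_{N\to\infty}2\max N_b/N$.

**Theorem 1.**

(a) *If $w<\min(\tau/6,w_\triangle)$, then $z=4$, and whenever $2N_b/N\to4$ the fraction of discs surrounded entirely by quadrilaterals tends to 1. This range is sharp: for every other $w$ there is a network of coordination at least 4 with no quadrilaterals.*

(b) *If $w<\min\big(\tau/5,\ (\tau-\gamma)/4,\ w_\triangle\big)$, then $z=4$.*

(c) *If $M\ge8$ and $w>\tau/4$, then $z>4$.*

(d) *If $w\ge w_\triangle$, then $z=6$. If $w<w_\triangle$, then $z\le5$.*

The quadrilaterals are rhombuses to within the tolerance of the bonds: their sides lie in $[1,1+\delta]$, and adjacent angles sum to $180^\circ\pm\gamma$. If $2W+\gamma<\tau$, they engage precisely the patches of an exact rhombus (Section S1).

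For the discs studied in most detail in Ref. [4], we can close the gap between (b) and (c).

**Theorem 2.** *Let $M=10$ and*
$$w_c=9^\circ-\tfrac12\arcsin\frac\delta2,\qquad w_\triangle=\arcsin\frac1{2+2\delta}-18^\circ .$$
*Then $z=4$ for $w<w_c$; $4<z\le5$ for $w_c<w<w_\triangle$; and $z=6$ for $w\ge w_\triangle$.*

Both theorems have consequences at positive temperature.

**Theorem 3.** *Place $N$ discs in a square of area $N/\rho$, with $\rho\le0.8$ and Boltzmann weight $e^{\epsilon N_b}$. There is a constant $C$, independent of $N$ and $\epsilon$, for which the following hold with probability tending to 1 as $N\to\infty$.*

(a) *If $0<w<\min(\tau/6,w_\triangle)$, all but a fraction $C/\epsilon$ of discs are surrounded by quadrilaterals. If also $\lceil M/3\rceil\tau-W>2\alpha_+$, all but a fraction $C/\epsilon$ have exactly four bonds.*

(b) *If $M\ge8$ and $w>\tau/4$, or if $M=10$ and $w>w_c$, then $2N_b/N\ge z_0-C/\epsilon$ for some $z_0>4$ independent of $\epsilon$.*

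All conditions of Theorem 3(a) hold for $M=10$, $w=5^\circ$ and $\delta=1/10$, the principal example of Ref. [4]. The emergent 4-fold coordination seen there is therefore a property of equilibrium.

The upper bounds on $z$ rest on a conservation law. It combines the counting of faces by Euler's formula, familiar from sticky discs [9,10], with the plaquette vorticity of XY models [11].

Consider one connected component of the bond graph. At each disc, assign each bond to a patch that it cuts, and record its signed offset from that patch's bisector. The angle between consecutive bonds is then $k\tau+x$. We call the integer $k$ the *label* of the angle, and $x$ its *error*. Because $x$ is a difference of two offsets, $|x|\le W$, and the errors around a disc sum to zero.

The angles of a face $f$ with $n_f$ corners sum to a multiple of $180^\circ$, which is a multiple of $\tau$. Each face therefore has an integer *charge*,
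$$q_f=\frac\sigma\tau\sum_{\text{corners of }f}x,\qquad |q_f|\le\frac{n_fW}\tau,\qquad\sum_fq_f=0,\tag{2}$$
where the last sum includes the outer face. With Euler's formula this gives, for the component,
$$4N-2N_b=8+\sum_f\,(n_f-4+q_f).\tag{3}$$

When $w<w_\triangle$, every angle of every triangle has label $k_0$ (Section S2). Since $180^\circ=(3k_0+\sigma)\tau$, every triangle has charge $+1$, and so contributes nothing to the sum in Eq. (3).

If also $W<\tau/2$, then $|q_f|<n_f/2$. Faces with $n_f\ge6$ then contribute at least zero, and the outer face contributes more than $-4$. We conclude the following.

**Charge bound.** *Let $w<\min(\tau/4,w_\triangle)$. If no quadrilateral has $q\le-1$ and no pentagon has $q\le-2$, then $N_b\le2N-2$.*

Triangles alone therefore cannot improve on a rhombus tiling; they need partners that absorb their charge cheaply. For 10-patch discs the first such partner is a kite, which becomes possible at $w_c$. In Section S4 we build a periodic network of these kites and triangles. At $\delta=1/10$, triangles can form from $6^\circ$, the rhombus tiling ceases to be a ground state at $w_c\approx7.57^\circ$, and the triangular lattice takes over at $w_\triangle\approx9.04^\circ$. The last value lies below the limit of about $9.7^\circ$ extrapolated for the triangle phase in Ref. [4].

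Equation (1) also shows that the even-$M$ rule has limits. At $\delta=1/10$, $w_\triangle$ is positive for only twelve values of $M$:

| $M$ | 4 | 8 | 10 | 14 | 16 | 20 | 22 | 26 | 28 | 32 | 34 | 40 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $w_\triangle$ (degrees) | 27.04 | 11.63 | 9.04 | 5.20 | 4.54 | 2.63 | 2.49 | 1.25 | 1.32 | 0.38 | 0.57 | 0.04 |

For $M=38$ and $M\ge44$, the triangular lattice wins however narrow the patches. For the tabulated $M\ge20$ we have $w_\triangle<\tau/6$, so $z$ jumps directly from 4 to 6 at $w_\triangle$. The same jump occurs for $M=4$, where below $w_\triangle=\alpha_-/2$ each patch holds at most one bond. The rhombus tilings reported in Ref. [4] for $M=28$ at $w=2^\circ$, and for $M=32$ at $w=0.5^\circ$, are thus not ground states.

By contrast, for any $M\ge8$ and range short enough that $\beta<\tau/6$, the interval $\tau/4<w<w_\triangle$ is nonempty. In it the ground state is neither a rhombus tiling nor a triangular one.

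We have shown when rhombus networks are selected from among all configurations of $M$-patch discs, and when they are displaced. Our results concern equilibrium, and do not address the kinetics of assembly. We have not found the value of $z$ in the intermediate regime or at $w=w_c$ itself. At $\delta=1/10$, the width at which $z$ first exceeds 4 is bracketed, but not determined, for $M=8$, 14 and 16.

**References**

[1] N. Kern and D. Frenkel, J. Chem. Phys. **118**, 9882 (2003).

[2] J. P. K. Doye *et al.*, Phys. Chem. Chem. Phys. **9**, 2197 (2007).

[3] G. Doppelbauer, E. Bianchi and G. Kahl, J. Phys.: Condens. Matter **22**, 104105 (2010).

[4] S. Whitelam, I. Tamblyn, J. P. Garrahan and P. H. Beton, Phys. Rev. Lett. **114**, 115702 (2015); arXiv:1411.3644.

[5] A. Gemeinhardt, M. Martinsons and M. Schmiedeberg, EPL **126**, 38001 (2019).

[6] H. Harborth, Elem. Math. **29**, 14 (1974); R. C. Heitmann and C. Radin, J. Stat. Phys. **22**, 281 (1980).

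[7] E. Mainini, P. Piovano and U. Stefanelli, Nonlinearity **27**, 717 (2014).

[8] L. De Luca, A. Ninno and M. Ponsiglione, arXiv:2008.03605.

[9] K. J. Swanepoel, Geombinatorics **19**, 28 (2009); D. Eppstein, J. Graph Algorithms Appl. **22**, 483 (2018); N. Stewart, arXiv:2612.36683.

[10] L. De Luca and G. Friesecke, J. Nonlinear Sci. **28**, 69 (2018).

[11] J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973); S. Teitel and C. Jayaprakash, Phys. Rev. B **27**, 598 (1983).

---

# Supplementary Information

## S1. Disc model

*Bond graph.* The limit defining $z$ exists because $\max N_b$ is superadditive. Bonds cannot cross, because $1+\delta<\sqrt2$. The bond graph is therefore planar, and $z\le6$. We take faces separately for each component, and count corners with multiplicity.

A bonded triangle is too small to enclose a disc center, so bounded faces with 3, 4 or 5 corners are simple polygons. The cosine rule gives two further facts. The angle between two bonds at a disc is at least $\alpha_->54^\circ$. In a triangle of disc centers, the angle opposite a bond is at most $\alpha_+<67^\circ$.

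*Quadrilaterals.* An internal diagonal splits a corner into two angles that are opposite bonds. A quadrilateral face is therefore convex, with angles at most $2\alpha_+$.

Its shorter diagonal, $AC$ say, has length $r\le\sqrt2(1+\delta)$. Consider a triangle with base $r$ and other sides $p,p'\in[1,1+\delta]$. Let $\phi$ be its apex angle and $\psi$ the angle opposite $p'$. Then $|\cos\phi|<0.6$, and at fixed $r$
$$d\psi=\frac{dp'-\cos\phi\,dp}{p\sin\phi}.$$
So $\psi$ varies by at most $2\delta=\gamma$ over the allowed $(p,p')$. Hence
$$|A+B-180^\circ|=|\angle DAC-\angle BCA|\le\gamma,$$
and likewise for the other pairs of adjacent angles.

If $2W+\gamma<\tau$, adjacent labels must then sum to $M/2$. The labels are $(k,M/2-k,k,M/2-k)$, those of an exact rhombus, and $q=0$.

*Realizing a tiling.* Say that a set of directions *fits in* $\Omega$ if their residues modulo $\tau$ lie in a closed arc of length $\Omega$. Because $M$ is even, opposite directions have the same residue. A disc can be oriented to bind along a set of directions exactly when they fit in $W$.

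Suppose that an edge-to-edge tiling by convex polygons satisfies three conditions:

1. Edge lengths lie in $[1,1+\delta]$.
2. Any two vertices of a tile are at least 1 apart, and each is more than $1/2$ from the sides that do not contain it.
3. The edge directions at each vertex fit in $W$.

By condition 2, a disc centered on a vertex is covered by the tiles meeting there, and so no two discs overlap. By conditions 1 and 3, the discs can be oriented so that every edge is a bond.

If the tiling is periodic and consists of quadrilaterals and $t$ triangles per vertex, Euler's formula gives
$$z\ge4+t.\tag{S1}$$
In particular $z\ge4$ for all $w$. Use a lattice of rhombuses with side $1+\delta/2$ and an angle in $[60^\circ,120^\circ]$ that is a multiple of $\tau$.

## S2. Rhombus and triangle phases

*Labels of triangles.* For $0\le\delta\le1/10$, both $|d\alpha_\pm/d\delta|$ lie between 0.9 and 1.2 radians. A triangle's angles therefore differ from $60^\circ$ by at most $\beta$ in direction $\sigma$, and by at most $2\beta$ in the other direction.

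Apart from $k_0\tau$, the nearest multiples of $\tau$ in these two directions lie $2\tau/3$ and $4\tau/3$ from $60^\circ$. If $w<w_\triangle$, then $W<2\tau/3-\beta$, and neither can be reached. All labels are then $k_0$, and $q=1$.

*Proof of Theorem 1(d).* Let $\beta'=\min(\beta,2\tau/3)$. The isosceles triangle with apex angle $60^\circ+\sigma\beta'$ can be scaled to have sides in $[1,1+\delta]$. Its side directions have residues $0$ and $\pm(\tau/3-\beta'/2)$, which fit in $2w_\triangle$. The lattice that it generates gives $z=6$ for $w\ge w_\triangle$.

For $w<w_\triangle$, use Euler's formula in the form
$$10N-4N_b=20+\sum_f(3n_f-10+q_f).$$
Here $|q_f|<2n_f/3$. Triangles contribute zero. Quadrilaterals have $q\ge-2$, so they and all larger faces contribute at least zero. The outer face contributes more than $-10$. Thus $z\le5$. ∎

*Proof of Theorem 1(a).* A triangle has $q=1$, which by Eq. (2) requires $w\ge\tau/6$. So there are no triangles.

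Call a disc *irregular* if it is isolated or touches any face other than a bounded quadrilateral. For each component, $4N-2N_b=8+\sum_f(n_f-4)$. Each bounded face with $n_f\ge5$ contributes at least $n_f/5$, as does the outer face together with the constant 8. Summing over components, including isolated discs, bounds the number of irregular discs:
$$N_{\rm irr}\le10\,(2N-N_b).\tag{S2}$$
This proves the first statement.

For sharpness, use the triangular lattice above if $w\ge w_\triangle$. If $w\ge\tau/6$, use the kagome lattice. Its bonds at each vertex lie along two lines $60^\circ$ apart, and these fit in $\tau/3$. ∎

*Proof of Theorem 1(b).* Quadrilaterals have $q=0$ by Section S1. Pentagons have $|q|\le5W/\tau<2$. The charge bound applies. ∎

## S3. Networks with coordination greater than 4

*Nets.* We use the same symbol for a vector and its direction. Fix $\Omega<W$ and a closed interval $I\subset(1,1+\delta)$. Call a sequence of vectors $(t_i)$ *compatible* with a vector $v$ if:

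- all lengths lie in $I$;
- the angles from the $t_i$ to $v$ have a common sense and lie in $[60^\circ,120^\circ]$;
- $t_{i-1}$, $t_i$ and $v$ fit in $\Omega$ for each $i$.

Let $F(i+1)-F(i)=t_i$. The points $F(i)+jv$ form a *net* of parallelograms, which satisfies conditions 1–3 with a margin. The conditions therefore survive all sufficiently small changes of the edge vectors.

*Joining two nets.* Let $t(s)$, $0\le s\le1$, be a Lipschitz path of sequences, each compatible with $v$ or sufficiently close to one that is. Suppose that either

(i) only finitely many entries depend on $s$, or

(ii) $t(s)$ has period $n$, and its sum over a period does not depend on $s$.

Normalize the partial sums $F_s$ to agree at one index. In both cases $|\partial_sF_s(i)|$ is bounded uniformly in $i$. Define
$$X(i,j)=F_{s(i,j)}(i)+jv,\qquad s(i,j)=\frac{j-\kappa i/n}{L}\ \text{ truncated to }[0,1].\tag{S3}$$
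Here $\kappa=0$ in case (i), and $\kappa$ is any integer in case (ii).

The edges at each vertex are within $O(1/L)$ of those of the net of $t(s)$. For large $L$, Eq. (S3) therefore joins the nets of $t(0)$ and $t(1)$ through a band of quadrilaterals satisfying conditions 1–3. In case (ii) the band is invariant under translation by $\sum_{i=1}^nt_i+\kappa v$.

We shall meet $n$-periodic paths in which only two entries per period vary, and whose period sums agree at $s=0$ and $s=1$. Subtracting $n^{-1}\sum_{i=1}^n[t_i(s)-t_i(0)]$ from every entry puts such a path in case (ii). This leaves its endpoints unchanged and alters each entry by $O(1/n)$.

Each assembly below is a periodic complex, homeomorphic to the plane, whose convex tiles close up once around every vertex. Its map to the plane is a local isometry from a complete surface, hence a covering, hence one-to-one. It is therefore a tiling.

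*Proof of Theorem 1(c).* Take $\Omega=\tau/2$, give all vectors length $1+\delta/2$, and choose the following directions.

| | $a$ | $b$ | $d$ |
|---|---|---|---|
| $M\equiv2 \pmod 4$ | $\tau/2$ | $-\tau/2$ | $90^\circ$ |
| $M\equiv0 \pmod 4$, $M\ge16$ | $\tau/2$ | $-\tau/2$ | $90^\circ+\tau/2$ |
| $M=8$ | $7.5^\circ$ | $-22.5^\circ$ | $97.5^\circ$ |

Build a periodic row from these tiles, left to right:

- $n$ rhombuses with sides $a$ and $120^\circ$;
- a downward-pointing equilateral triangle with horizontal top;
- one rhombus with sides $b$ and $60^\circ$;
- an upward-pointing equilateral triangle with horizontal base.

The top boundary has period $(a^n,0^\circ,b)$ and the bottom boundary has period $(a^n,b,0^\circ)$, where $a^n$ denotes $n$ copies of $a$. Attach edges $d$ above and below the row. All rhombus angles lie in $[60^\circ,120^\circ]$.

The directions at any vertex belong to one of the sets
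$$\{0^\circ,60^\circ,b,d\},\qquad\{0^\circ,120^\circ,a,d\},\qquad\{60^\circ,120^\circ,a,b,d\}.$$
For $M\ge10$ we have $a\equiv b\equiv d\equiv\tau/2$ and $60^\circ\equiv-120^\circ\equiv\sigma\tau/3$ modulo $\tau$, so each set fits in $\tau/2$. For $M=8$ the residues lie in $[0^\circ,22.5^\circ]$, $[-15^\circ,7.5^\circ]$ and $[7.5^\circ,30^\circ]$, respectively.

In either boundary sequence, rotate the $0^\circ$ entry to $a$, and then rotate the $b$ entry to $a$. The sequence remains compatible with $d$, for the following reasons. The angles to $d$ stay between $d-a$ and $d-b$. Since $a\equiv d$, and $b\equiv d$ when $M\ge10$, each vertex sees at most two residues, and any two residues fit in $\tau/2$. The exception is $M=8$, where a vertex can see three residues, but these lie in $[0^\circ,22.5^\circ]$.

Both boundaries are thus connected to the constant sequence, and so to each other. They have the same period sum. For large $n$ and $L$, Eq. (S3) joins the top of one row to the bottom of a translated copy. Repeating gives a periodic tiling that contains triangles, and Eq. (S1) gives $z>4$. ∎

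## S4. Stability analysis for 10-patch discs

Here $\tau=36^\circ$ and $\sigma=-1$. Let $\xi=\arcsin(\delta/2)<2.9^\circ$, so that $2w_c=18^\circ-\xi$. The statements of Theorem 2 that involve $w_\triangle$ follow from Theorem 1(d). It remains to show that $z=4$ below $w_c$ and $z>4$ above it.

### Below $w_c$

Let $W<18^\circ-\xi$. All labels are at least 2, because $36^\circ+W<\alpha_-$. An angle with label 2 is less than $90^\circ-\xi$. We verify the two hypotheses of the charge bound.

*No quadrilateral has $q\le-1$.* Its errors would sum to $36^\circ$, since $4W<72^\circ$. Its labels would sum to 9 and so be $(2,2,2,3)$.

Let $A,B,C$ be the consecutive corners with label 2, and let $A',B',C'\in(\xi,36^\circ)$ be the complements of their angles. Projecting the other sides onto $AB$, and then onto $BC$, gives
$$|AB|\ge|BC|\sin B'+\cos(B'+C')+\sin A',$$
$$|BC|\ge|AB|\sin B'+\cos(A'+B')+\sin C'.$$
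Adding these and dividing by $2\sin(45^\circ-B'/2)$ gives
$$(|AB|+|BC|)\sin\!\left(45^\circ-\tfrac{B'}2\right)\ge\sin\!\left(45^\circ+A'+\tfrac{B'}2\right)+\sin\!\left(45^\circ+C'+\tfrac{B'}2\right).$$
The left side is less than $2(1+\delta)\sin(45^\circ-\xi/2)$. The arguments on the right lie in $(45^\circ+3\xi/2,\,99^\circ)$, so the right side exceeds $2\sin(45^\circ+3\xi/2)$. This contradicts the identity
$$\sin(45^\circ+3\xi/2)=(1+2\sin\xi)\sin(45^\circ-\xi/2).\tag{S4}$$

*No pentagon has $q\le-2$.* Its errors would sum to $72^\circ$, and each would be positive because $4W<72^\circ$. Its labels would sum to 13, so all its angles would lie in $(72^\circ,198^\circ)$. Call it $ABCDE$.

Suppose that the adjacent corners $A$ and $B$ both have label 2. The component of $EC$ along $AB$ then has magnitude at most 1.1, and the perpendicular component at most $1.1-\sin72^\circ<0.15$. So $|EC|<1.12$. But the angle at $D$ requires $|EC|\ge2\sin36^\circ>1.17$, a contradiction.

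No two labels 2 are therefore adjacent. The only remaining possibility is label 2 at $C$ and $E$, and label 3 at $A$, $B$ and $D$. Then $A,B,D\in(108^\circ,126^\circ-\xi)$, and the angle sum gives $A+B>234^\circ+3\xi$. Projection onto $AB$ gives
$$|EC|\ge1-\cos A-\cos B>1+2\cos9^\circ\sin(27^\circ+3\xi/2)>1.89+1.2\,\delta .$$
The angle at $D$ gives $|EC|\le2(1+\delta)\sin63^\circ<1.79(1+\delta)$. These bounds are incompatible for $\delta\le1/10$.

The charge bound now gives $z=4$.

### Above $w_c$

Given $w>w_c$, choose $\delta'\in(0,\delta)$ such that $\Omega=18^\circ-\arcsin(\delta'/2)$ is less than $W$. Note that $15^\circ<\Omega<18^\circ$. From here on angles are in degrees. Set
$$a=0,\qquad b=\Omega-36,\qquad u=72+\Omega,\qquad d=96 .$$

*Two cores.* The first core is an equilateral triangle with base $g=-12$, left side $48$ and right side $108$.

The second is a kite with left side $72$, top $b$, right side $36+2\Omega$ and bottom $h=-\Omega$. Its left and top sides are $1+\delta'$ times as long as the other two, so it closes by Eq. (S4) applied with $\delta'$. Three of its angles equal $72+\Omega$.

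Scale both cores so that their sides lie in $(1,1+\delta)$. Take the vector $b$ to be the kite's top side, and give $a$, $u$ and $d$ length $1+\delta/2$. Let $I$ contain all these lengths.

Extend each core to an infinite row by attaching parallelograms. For the triangle, these have top and bottom sides $b$ on the left and $a$ on the right. For the kite, they have $a$ on the left and $b$ on the right. Fill the plane above each row with parallelograms of side $u$, and below it with parallelograms of side $d$.

Each parallelogram has one of the angles $72$, $96$, $108$, $84-\Omega$, $72+\Omega$, $96+\Omega$ or $132-\Omega$, all of which lie in $[60,120]$. The directions at any vertex are a subset of those at a corner of the core:

| Corner | Directions | Residues lie in |
|---|---|---|
| Triangle, apex | $b,\ 48,\ 108,\ a,\ u$ | $[0,\Omega]$ |
| Triangle, left | $b,\ 48,\ g,\ d$ | $[12,24]$ |
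| Triangle, right | $g,\ 108,\ a,\ d$ | $[-12,0]$ |
| Kite, top left | $a,\ 72,\ b,\ u$ | $[0,\Omega]$ |
| Kite, top right | $b,\ 36+2\Omega,\ u$ | $[\Omega,2\Omega]$ |
| Kite, bottom left | $a,\ 72,\ h,\ d$ | $[-\Omega,0]$ |
| Kite, bottom right | $h,\ 36+2\Omega,\ b,\ d$ | $[\Omega,2\Omega]$ |

Every set fits in $\Omega$, so conditions 1–3 hold with a margin.

*A line of cores.* In the paths that follow, directions and lengths are interpolated linearly.

To the right of the triangle, and to the left of the kite, we have nets with $v=a$. Read downward, their sequences are
$$(\dots,u,u,108,d,d,\dots)\qquad\text{and}\qquad(\dots,u,72,d,d,d,\dots).$$
Rotate $u\to72$ and $108\to d$ simultaneously. The residues along this path are
$$(\dots,\Omega,\ (1-s)\Omega,\ -12s,\ -12,\dots).$$
Each consecutive pair, together with $a=0$, fits in $\Omega$. The angles to $a$ stay in $[72,108]$.

To the right of the kite, and to the left of the triangle, we have nets with $v=b$ and sequences $(\dots,u,\theta,d,\dots)$. Here $\theta=36+2\Omega$ and $\theta=48$, respectively. As $\theta$ moves between these values, its residue runs over $[12,2\Omega]$. The residues of $b$, $u$ and $d$ are $\Omega$, $\Omega$ and $24$, so every vertex set lies in $[12,24]$ or in $[\Omega,2\Omega]$. The angle $\theta-b$ stays in $[84-\Omega,72+\Omega]$.

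Case (i) of Eq. (S3) thus joins triangle to kite, and kite to triangle, using bands of $L$ columns. We normalize $F_s$ above the varying entries. Repeating gives a tiling $S$, invariant under a translation $P$, that contains one line of alternating cores.

Above this line, $S$ is an exact net with $v=u$ and period $(a^{n_1},b^{n_2+1})$. Below it, $S$ is an exact net with $v=d$, whose period is within $O(1/L)$ of $(a^{n_1},h,b^{n_2},g)$. Both $n_1$ and $n_2$ are at least $L$. The translation $P$ equals the sum of this lower period plus $\kappa d$, for some integer $\kappa$.

*Stacking the lines.* Let $S^*$ be $S$ turned through $180^\circ$. It is also invariant under $P$.

The upper sequence of $S$ is a cyclic palindrome. The upper net is therefore invariant under half-turns centered far above the cores, and we can place a copy of $S^*$ above $S$ so that they share this net.

The lower net of $S$ and the corresponding net of $S^*$ have mutually reversed sequences, and hence equal period sums. After a cyclic shift, and up to $O(1/L)$, these sequences differ only by the exchange of $g$ and $h$. Rotate each of these two entries into the other.

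A moving entry $\theta\in[-\Omega,-12]$ has neighbors $a$ and $b$. The set $\{a,\theta,d\}$ has residues in $[-\Omega,0]$, and the set $\{\theta,b,d\}$ has residues in $[\Omega,24]$. The angle $d-\theta$ lies in $[108,96+\Omega]$. The path is therefore compatible with $d$.

Interpolate the $O(1/L)$ remainders linearly, and correct the period sum as in Section S3. For large $L$, case (ii) of Eq. (S3), with its own sufficiently large band width, joins $S$ to a copy of $S^*$ below it while preserving invariance under $P$.

Alternating $S$ and $S^*$ gives a doubly periodic tiling that satisfies conditions 1–3 and has a positive density of triangles. By Eq. (S1), $z>4$. This completes the proof of Theorem 2. ∎

## S5. Positive temperature

Consider a periodic network of coordination $z_0$ that satisfies conditions 1–3 with a margin. This includes the rhombus lattice of Section S1 when $w>0$, and the networks of Sections S3 and S4. Each has area at most $(1+\delta)^2$ per disc, and hence number density greater than 0.8.

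For large $N$, the box therefore contains an $N$-disc piece of the network with $z_0N/2-O(\sqrt N)$ bonds. Each disc can move and rotate independently within a small phase-space volume $v_0>0$ without breaking a bond or causing an overlap. With the measure on orientations normalized to 1, the partition function of labeled discs is at least
$$N!\,v_0^N\,e^{\epsilon[z_0N/2-O(\sqrt N)]}.$$
The total phase-space volume is at most $(N/\rho)^N\le N!\,(e/\rho)^N$. Therefore
$$\mathrm{Prob}\left(\frac{2N_b}N\le z_0-\eta\right)\le\exp\left\{N\left[\ln\frac e{\rho v_0}-\frac{\epsilon\eta}2\right]+O(\epsilon\sqrt N)\right\}.$$
This vanishes as $N\to\infty$ when $\eta=C_0/\epsilon$ with $C_0>2\ln(e/\rho v_0)$, which proves Theorem 3(b). Taking $z_0=4$ and using Eq. (S2) gives $N_{\rm irr}/N\le5C_0/\epsilon$, the first statement of Theorem 3(a).

Finally, a disc surrounded by quadrilaterals has at least three bonds. If it has exactly three, its labels sum to $M$, so one of its angles is at least $\lceil M/3\rceil\tau-W$. This is impossible when that quantity exceeds $2\alpha_+$.

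Under that condition, every disc with fewer than four bonds is irregular. The mean coordination is at most 4, so at most $4N_{\rm irr}$ discs have more than four bonds. All but $5N_{\rm irr}$ discs thus have exactly four bonds and are surrounded by quadrilaterals. ∎
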